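\documentclass[pre,preprint,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Domain length statistics in long-range Ising chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the probability of long domains in a ferromagnetic Ising chain with a general summable pair interaction, at every temperature, including the critical point and the ordered phase. The geometric law of the nearest-neighbor chain is replaced by $\ln P(l)=-al-\frac12\beta(1-m)^2S(l)[1+o(1)]+O(1)$. Here $a$ is fixed by the free energy, $m$ is the spontaneous magnetization, and $S(l)$ is the total coupling of $l$ consecutive spins to all the others. The tail is therefore geometric if and only if the couplings have a finite first moment. For couplings that decay as $n^{-\alpha}$ with $1<\alpha<2$ we also obtain, with the exact second-order term, (i) the law of the first up domain in a finite chain, uniformly in the chain length, (ii) the length of the longest domain, and (iii) the law of the domains that oppose the magnetization, which is governed by a wetting problem.
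\end{abstract}
\maketitle

\section{INTRODUCTION}

The Ising chain \cite{Ising} is the simplest system in which one can ask how interactions organize spins into domains, i.e., maximal runs of equal spins. When only nearest neighbors interact, the question has a complete answer. Denisov and H\"anggi \cite{DH} counted the configurations of a finite chain with free ends and found the distributions of the number of domain walls, the number of up domains, and the length of the first up domain. The last of these is a truncated geometric distribution. Other exact results for this chain concern cluster sizes \cite{YZ,Lu,IC} and the magnetization \cite{ADR,Pem}. All of them rely on the nearest-neighbor structure, which excludes a phase transition.

Chains with interactions of infinite range behave differently. If the couplings decay as $n^{-\alpha}$ with $1<\alpha\le2$, the chain orders at low temperatures \cite{D,FS}, and for $\alpha=2$ the magnetization jumps at the transition \cite{ACCN}. At sufficiently low temperatures, contour methods have given phase separation \cite{CMP} and the wetting of a frozen interval \cite{BEEL} for restricted ranges of $\alpha$, as well as a convergent cluster expansion \cite{BC}. For $1<\alpha<2$ the half-line and the line have the same critical temperature \cite{BJO}. Domain lengths have also been studied out of equilibrium, after a quench \cite{Cor}.

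To our knowledge, the equilibrium distribution $P(l)$ of domain lengths in such chains has been known only through the general estimate for Gibbs states \cite{Geo}, $\ln P(l)=-al+O(S(l))$, where $S(l)$ is the coupling of the domain to the rest of the chain. Correspondingly, the longest domain is described to leading order by laws of the Erd\H{o}s--R\'enyi type \cite{ER}. This estimate does not even give the sign of the correction to the geometric law, although $S(l)$ is unbounded in every chain that has a phase transition. Neither counting nor a finite transfer matrix is available to compute the correction.

Here we compute it at all temperatures, using entropy bounds and correlation inequalities. Section~II fixes the model and lists the known facts that we use. In Sec.~III we find the law of long domains for general summable couplings, Eqs.~(\ref{bound}) and (\ref{main}). The remaining sections treat power-law couplings. Section~IV contains estimates of block magnetizations. In Sec.~V we obtain the counterpart (\ref{first}) of the finite-chain distribution of Ref.~\cite{DH} and the length (\ref{longest}) of the longest domain. Section~VI gives the law (\ref{minority}) of minority domains. We conclude in Sec.~VII, and two technical steps are proved in the Appendices.

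\section{MODEL AND NOTATIONS}

The spins $\sigma_i=\pm1$ occupy an interval $\Lambda\subset\mathbb Z$ of $N$ sites with free ends. A configuration has probability $e^{-\beta E_N}/Z_N$, where $0<\beta<\infty$ is fixed and
\begin{equation}
E_N=-\sum_{i<j\in\Lambda}J_{ij}\sigma_i\sigma_j,\qquad J_{ij}=J(|i-j|).
\end{equation}
We write $\Pr_\Lambda$ for this distribution and always assume that
\begin{equation}
J(n)\ge0,\qquad J(1)>0,\qquad \bar J=\sum_{n\ge1}J(n)<\infty .
\label{general}
\end{equation}
We speak of a \textit{Dyson chain} if, in addition, all $J(n)$ are positive and
\begin{equation}
n^\alpha J(n)\to J_0\in(0,\infty),\qquad 1<\alpha<2,
\label{dyson}
\end{equation}
and we then put $\gamma=2-\alpha$.

Let $f=\lim N^{-1}\ln Z_N$ and $a=f-\beta\bar J$. For disjoint sets put $I(U,V)=\sum_{i\in U,j\in V}J_{ij}$. Throughout, $B$ is an interval of $l$ sites, taken to be $[1,l]$ unless its position matters, and $\sigma_B=\pm$ means that all its spins equal $\pm1$. Complements are taken in $\mathbb Z$. The total coupling of $B$ to its exterior is
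\begin{equation}
S(l)=I(B,B^c)=2\sum_{n\ge1}\min(n,l)J(n).
\end{equation}
This function is nondecreasing and $o(l)$, and it is bounded if and only if $\sum nJ(n)<\infty$. In a Dyson chain $S(l)\sim s_0l^\gamma$ with $s_0=2J_0/[\gamma(1-\gamma)]$.

We use the following known facts.

(a) In a ferromagnet, i.e., a system with nonnegative pair couplings and fields, the averages of products of spins are nonnegative and nondecreasing in all couplings and fields (Griffiths inequalities \cite{Gr}). Increasing functions are positively correlated, also for fields of either sign (FKG inequality \cite{FKG}). Consequently, free, plus, and minus boundary conditions yield translation-invariant Gibbs states $\mu^0$, $\mu^+$, and $\mu^-$ on $\mathbb Z$, and $\mu^+$ is ergodic and stochastically dominates the other two. Let $m=\mu^+(\sigma_0)$, and let $m+\epsilon_d$ be the mean of $\sigma_0$ when all spins at distance at least $d$ are fixed up. Then $\epsilon_d\downarrow0$ as $d\to\infty$. The magnetization $m(h)$ of the plus state in a uniform field $h$ tends to $m$ as $h\downarrow0$.

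(b) Under condition (\ref{general}) and at every $\beta$, each translation-invariant Gibbs state is a mixture of $\mu^+$ and $\mu^-$ (Raoufi \cite{Ra}, Theorem~1). By symmetry, $\mu^0=(\mu^++\mu^-)/2$.

(c) If $s$ is the entropy per site of $\mu^+$ and $g(n)=\mu^+(\sigma_0\sigma_n)$, then $f=s+\beta\sum_{n\ge1}J(n)g(n)$ (variational principle \cite{Geo}, Chap.~15).

Note also that, given all other spins, a spin takes either value with probability at least $q=(1+e^{4\beta\bar J})^{-1}$. Hence $m<1$. The all-up configuration has probability $e^{-aN+o(N)}\le(1-q)^N$, so $a>0$.

As in Ref.~\cite{DH}, $P_N(l)$ is the probability that the first up domain of the finite chain has $l$ spins. The fraction of up domains of length $l$ in the bulk of a long chain is
\begin{equation}
P(l)=\frac{\mu^0(\sigma_0=\sigma_{l+1}=-1,\ \sigma_B=+)}{\mu^0(\sigma_0=-1,\ \sigma_1=1)} .
\end{equation}
The same ratio in the states $\mu^\pm$ is denoted by $P^\pm(l)$. For $m>0$, $P^+$ describes majority domains and $P^-$ minority domains. Put $\Pi^\pm(l)=\mu^\pm(\sigma_B=+)$, so that $\Pi^-\le\Pi^+$. Fixing the two end spins costs a factor between $q^2$ and 1, and therefore, by (b),
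\begin{equation}
\ln P^\pm(l)=\ln\Pi^\pm(l)+O(1),\qquad \ln P(l)=\ln\Pi^+(l)+O(1).
\label{reduce}
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{DISTRIBUTION OF DOMAIN LENGTHS}

\subsection{Probability of a block of up spins}

In this section only condition (\ref{general}) is assumed. For exterior values $\xi_j\in[-1,1]$, $j\notin B$, let $h_i(\xi)=\sum_{j\notin B}J_{ij}\xi_j$, and let $Z_B(\xi)$ be the partition function of $B$ in the fields $h_i(\xi)$. Since $\sum_{i<j\in B}J_{ij}=l\bar J-S/2$, where $S=S(l)$, the conditional probability of $\sigma_B=+$ is $e^{-\psi(\xi)}$ with
\begin{equation}
\psi(\xi)=\ln Z_B(\xi)-\beta\Bigl(l\bar J-\frac S2\Bigr)-\beta\sum_{i\in B}h_i(\xi).
\label{psi}
\end{equation}
The function $\psi$ is convex, and
\begin{equation}
|\psi(\xi)-\psi(\xi')|\le2\beta\sum_{i\in B}|h_i(\xi)-h_i(\xi')|\le4\beta S .
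\label{lip}
\end{equation}
Let $\nu=\mu^+(\,\cdot\,|\,\sigma_B=+)$. On the exterior spins, $\nu$ has the density $e^{-\psi}/\Pi^+$ with respect to $\mu^+$. Thus $\mu^+(e^{-\psi})=\Pi^+$ and $\nu(e^{\psi})=1/\Pi^+$, and Jensen's inequality gives
\begin{equation}
\nu(\psi)\le-\ln\Pi^+(l)\le\mu^+(\psi).
\label{jensen}
\end{equation}
We show that the two sides agree to order $S$.

Put $G=\sum_{i\in B,j\notin B}J_{ij}\,g(|i-j|)$. The $\mu^+$ average of $\sum_{i<j\in B}J_{ij}\sigma_i\sigma_j$ equals $l\sum_nJ(n)g(n)-G/2$. Let $H$ be the Shannon entropy of the spins in $B$ under $\mu^+$, and $H'$ their conditional entropy given all other spins. Conditioning only on the spins to the left of $B$ gives exactly $ls$. Since conditioning lowers the entropy, $H'\le ls\le H$.

For a Gibbs distribution, the logarithm of the partition function is the entropy minus $\beta$ times the mean energy. Averaging this identity over the exterior and using (c), we get
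\begin{equation}
\mu^+(\ln Z_B)=H'+\beta\Bigl[l\sum_nJ(n)g(n)-\frac G2\Bigr]+\beta G\le fl+\frac{\beta G}2 .
\end{equation}
For any other distribution on $B$, the same expression is a lower bound on $\ln Z_B(\xi)$. Choosing the marginal of $\mu^+$ yields, for every $\xi$,
\begin{equation}
\ln Z_B(\xi)\ge fl-\frac{\beta G}2+\beta m\sum_{i\in B}h_i(\xi).
\end{equation}
We insert these bounds into Eq.~(\ref{psi}). With the notation
\begin{equation}
b=\tfrac12\beta(1-m)^2
\end{equation}
they become
\begin{align}
\mu^+(\psi)&\le al+bS+\tfrac12\beta(G-m^2S),\label{upper}\\
\nu(\psi)&\ge al+bS-\tfrac12\beta(G-m^2S)-\beta(1-m)\Bigl[\sum_{i\in B}\nu(h_i)-mS\Bigr].
\label{lower}
\end{align}

It remains to bound the error terms. By the FKG inequality, fixing finitely many spins up at distance at least $d$ from a site leaves its $\mu^+$ magnetization between $m$ and $m+\epsilon_d$. Writing $\sigma_i\sigma_j=\sigma_i(1+\sigma_j)-\sigma_i$, we obtain
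\begin{equation}
\nu(\sigma_j)\le m+\epsilon_d,\qquad
\nu(\sigma_i\sigma_j)\le(m+\epsilon_d)(1+m+\epsilon_d)-m\le m^2+3\epsilon_d
\label{pair}
\end{equation}
whenever the sites involved are at distance at least $d$ from $B$ and from each other. In the same way $g(n)\le m^2+3\epsilon_d$ for $n\ge d$. The bonds between $B$ and the fewer than $2d$ exterior sites closer to it than $d$ have total coupling at most $2d\bar J$. Hence
\[
G-m^2S\le2d\bar J+3\epsilon_dS,\qquad \sum_{i\in B}\nu(h_i)-mS\le2d\bar J+\epsilon_dS .
\]
Equations (\ref{jensen}), (\ref{upper}), and (\ref{lower}) now give, for all $l\ge1$ and $d\ge1$,
\begin{equation}
\bigl|\ln\Pi^+(l)+al+bS(l)\bigr|\le3\beta\,[d\bar J+\epsilon_dS(l)].
\label{bound}
\end{equation}
Since $\epsilon_d\to0$, Eq.~(\ref{reduce}) leads to our first main result: for all couplings (\ref{general}) and every temperature,
\begin{equation}
\ln P(l)=-al-\tfrac12\beta(1-m)^2S(l)\,[1+o(1)]+O(1)\qquad(l\to\infty),
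\label{main}
\end{equation}
and the same formula holds for $P^+(l)$.

\subsection{Comparison with the geometric distribution}

For the nearest-neighbor chain $e^{-a}=1-r$ with $r=(1+e^{2\beta J(1)})^{-1}$, and $S(l)$ is constant. Equation (\ref{main}) then agrees with the law $r(1-r)^{l-1}$ of Ref.~\cite{DH}. In general, because $m<1$ and $S(l)=o(l)$, the distribution $P(l)$ lies between two positive multiples of a geometric sequence if and only if $\sum nJ(n)<\infty$. For $J(n)\sim J_0n^{-\alpha}$ we find
\begin{equation}
\ln P(l)+al=\begin{cases}
O(1),&\alpha>2,\\[2pt]
-[\beta J_0(1-m)^2+o(1)]\ln l,&\alpha=2,\\[2pt]
-\Bigl[\dfrac{\beta J_0(1-m)^2}{(\alpha-1)(2-\alpha)}+o(1)\Bigr]l^{2-\alpha},&1<\alpha<2.
\end{cases}
\end{equation}
For $\alpha=2$ the geometric law thus acquires a power-law factor. Its exponent is discontinuous at the critical point, because $m$ is \cite{ACCN}.

There is also an exact relation to the geometric law when $J(n)=\int_0^1x^{n-1}d\rho(x)$ with a positive measure $\rho$, as is the case for $J_0n^{-\alpha}$. The state $\mu^0$ is then reflection positive \cite{FILS}: $\mu^0(A\,\Theta A)\ge0$ for every real local function $A$ of the spins at $i\ge1$, where $\Theta$ is either of the reflections $i\mapsto2-i$ and $i\mapsto1-i$. Take for $A$ linear combinations of the indicators of the events $\sigma_1=\dots=\sigma_j=1$, $\sigma_{j+1}=-1$, with $j\ge1$. This shows that the matrices $[P(j+j'-1)]$ and $[P(j+j')]$ are positive semidefinite. By Stieltjes' theorem, $P(1),P(2),\dots$ are the moments of a measure on $[0,\infty)$. They sum to 1, so this measure lives on $[0,1)$, and
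\begin{equation}
P(l)=\int_{(0,1]}r(1-r)^{l-1}\,d\lambda(r)\qquad(l\ge1)
\end{equation}
for a probability measure $\lambda$. The variance of $l$ is therefore $\langle l\rangle(\langle l\rangle-1)+2\,\mathrm{Var}_\lambda(1/r)$. The first term alone is the nearest-neighbor formula of Ref.~\cite{DH}.

\section{BLOCK MAGNETIZATIONS}

\subsection{A single block}

From now on we consider a Dyson chain and put $\kappa=\frac14\inf_nn^\alpha J(n)>0$.

Take a ferromagnet with couplings $J'_{ij}$, and let $X=\sum_{i<j}K_{ij}\sigma_i\sigma_j$ be a finite sum with $0\le K_{ij}\le J'_{ij}$. Denote by $\langle\cdot\rangle_K$ the average for the weakened couplings $J'-K$. Then $\langle e^{-\beta X}\rangle=1/\langle e^{\beta X}\rangle_K\le e^{-\beta\langle X\rangle_K}$, and Markov's inequality gives
\begin{equation}
\Pr\bigl(X\le\langle X\rangle_K-z\bigr)\le e^{-\beta z}.
\label{weak}
\end{equation}
Write $M_U=\sum_{i\in U}\sigma_i$ and $x_U=M_U/|U|$. If all couplings between disjoint sets $U$ and $V$ are at least $j_0$, we may take $X=j_0M_UM_V$. Its weakened average is nonnegative by (a), so
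\begin{equation}
\Pr(M_UM_V\le-z)\le e^{-\beta j_0z}\qquad(z\ge0).
\label{sign}
\end{equation}

Let $Q$ be an interval of $n$ sites. We call a chain containing $Q$, with free or plus boundary conditions, \textit{admissible for} $Q$ if $0\le J'_{ij}\le J_{ij}$ for all pairs and $J'_{ij}\ge J_{ij}-\kappa n^{-\alpha}$ for $i,j\in Q$. We also allow the chain to be conditioned on equality of all spins in an interval disjoint from $Q$. This merges those spins into one and leaves a ferromagnet. The bounds below are uniform over admissible chains, and so they pass to infinite-volume limits.

Fix $\varepsilon>0$, and choose $h>0$ with $m(h)\le m+\varepsilon/2$. For the isolated block $Q$ with couplings $J'$, the magnetization in any field between 0 and $h$ is at most $m(h)$ by (a). Integration over the field gives $\langle e^{\pm\beta hM_Q}\rangle\le e^{\beta hn\,m(h)}$. The exterior spins change the probabilities in $Q$ by a factor of at most $e^{2\beta S(n)}$. Therefore, for large $n$,
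\begin{equation}
\Pr(|x_Q|\ge m+\varepsilon)\le2e^{2\beta S(n)-\beta h\varepsilon n/2}\le e^{-cn}.
\label{above}
\end{equation}

For the opposite deviation, let $\langle\cdot\rangle_*$ refer to the isolated block $Q$ with couplings $J_{ij}-2\kappa n^{-\alpha}$. In Appendix~A we show that
\begin{equation}
\liminf_{n\to\infty}\langle x_Q^2\rangle_*\ge m^2 .
\label{order}
\end{equation}
We apply Eq.~(\ref{weak}) with $K_{ij}=\kappa n^{-\alpha}$ inside $Q$. Then $X=\kappa n^\gamma x_Q^2/2$ up to an additive constant, and $\langle x_Q^2\rangle_K\ge\langle x_Q^2\rangle_*$ by (a). The inequality $|x_Q|\le m-\varepsilon$ implies $x_Q^2\le m^2-\varepsilon^2$, so for large $n$
\begin{equation}
\Pr(|x_Q|\le m-\varepsilon)\le e^{-\beta\kappa\varepsilon^2n^\gamma/4}.
\label{below}
\end{equation}

If $m>0$, the sign of $x_Q$ can be controlled in the state $\mu^+$. Enlarge $Q$ one site at a time. The mean magnetization changes by at most $2/n$ in each step and tends to $m$ almost surely. If $x_Q\le m/2$ and $2/n<m$, it must therefore visit $[-m/2,m/2]$. Summing Eq.~(\ref{below}) over all lengths from $n$ on, we obtain for large $n$
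\begin{equation}
\mu^+(x_Q\le m/2)\le e^{-cn^\gamma}.
\label{plus}
\end{equation}

\subsection{Coarse graining}

Fix integers $L\ge2$ and $k\ge1$. Let $W$ consist of $B$ and $L$ further intervals of $l$ sites on each side. We divide each of these $2L+1$ intervals into $k$ \textit{cells} of $\lfloor l/k\rfloor$ or $\lceil l/k\rceil$ sites. Site $i$ is identified with the real interval $((i-1)/l,i/l]$, so that $B$ becomes $[0,1]$ and $W$ becomes $[-L,L+1]$.

Consider a chain containing $B$, either unconditioned or conditioned on equality of the spins in $B$. Put $w=m$ outside $B$. On $B$ put $w=w_B$, where $w_B=m$ in the first case and $w_B=1$ in the second. Suppose that the chain is admissible for each cell it contains, apart from the cells of $B$ in the conditioned case. Suppose also that $J'_{ij}\ge tJ_{ij}$ between adjacent cells, for a fixed $t>0$.

By Eqs.~(\ref{above}) and (\ref{below}), $|x_Q|$ converges in probability to the value $w_Q$ of $w$ on $Q$, for every cell $Q$ of the chain. If $m>0$, Eq.~(\ref{sign}) shows that two adjacent cells with $|x_Q|\ge m/2$ have opposite signs with probability at most $e^{-cl^\gamma}$. If $m=0$, the signs outside $B$ play no role. Hence, for every $\varepsilon>0$ and uniformly over such chains,
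\begin{equation}
\Pr\Bigl(\min_{\tau=\pm1}\max_Q|x_Q-\tau w_Q|\le\varepsilon\Bigr)\to1\qquad(l\to\infty).
\label{cells}
\end{equation}

Next, let $K_{ij}$ be weights depending on $l$ such that $l^\alpha K_{ij}$, regarded as a step function on $\mathbb R^2$, converges in $L^1$. Let $\bar K$ be obtained by averaging $K$ over each product of two cells, with $\bar K=0$ outside $W\times W$. An integrable function is approximated in $L^1$ by its averages over a fine grid. So, for every $\theta>0$,
\begin{equation}
\sum_{i,j}|K_{ij}-\bar K_{ij}|\le\theta l^\gamma
\label{coarse}
\end{equation}
if first $L$, then $k$, and then $l$ are taken large. The form $\sum\bar K_{ij}\sigma_i\sigma_j$ depends on the spins only through the cell magnetizations.

This applies to the weights equal to $J_{ij}$ for $i\in B$, $j\notin B$, and to zero otherwise. Indeed, their step functions converge pointwise and are dominated by $C|x-x'|^{-\alpha}$, which is integrable on $[0,1]\times[0,1]^c$. If the chain $\Lambda$ ends inside $W$, at most two cells are cut. They carry a weight of at most $2S(\lceil l/k\rceil)$, which is below $\theta l^\gamma$ for large $k$ and $l$. Since $\varepsilon$ and $\theta$ are arbitrary, Eqs.~(\ref{cells}) and (\ref{coarse}) give
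\begin{equation}
\sum_{i\in B,\,j\in\Lambda\setminus B}J_{ij}\langle\sigma_i\sigma_j\rangle=m\,w_B\,I(B,\Lambda\setminus B)+o(l^\gamma),
\label{cross}
\end{equation}
uniformly in $\Lambda\supset B$, for free chains in which the couplings between $B$ and $\Lambda\setminus B$ are multiplied by a fixed $t\in(0,1]$.

We need one more consequence. Let $\mathbf m$ be the exterior with all $\xi_j=m$, and put $\sigma_j=0$ outside $\Lambda$. The sum $\sum_{i\in B}|h_i(\tau\sigma)-h_i(\mathbf m)|$ is the maximum of $\sum J_{ij}\zeta_i(\tau\sigma_j-m)$ over $\zeta_i=\pm1$. If $W\subset\Lambda$ and the event in Eq.~(\ref{cells}) occurs, it is at most $2\theta l^\gamma+\varepsilon S(l)$ for one value of $\tau$. Thus, when the distance from $B$ to the ends of $\Lambda$ divided by $l$ tends to infinity,
\begin{equation}
l^{-\gamma}\min_{\tau=\pm1}\sum_{i\in B}|h_i(\tau\sigma)-h_i(\mathbf m)|\to0
\label{fields}
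\end{equation}
in probability under $\Pr_\Lambda$, uniformly in the position of $B$.

\section{DOMAINS IN A FINITE CHAIN}

\subsection{The first up domain}

We switch on the couplings between $B$ and $\Lambda\setminus B$ gradually, as is commonly done for surface free energies \cite{LP}. Let $\pi_\Lambda(t)$ be the probability that the spins of $B$ are equal when these couplings are multiplied by $t$. Then
\begin{equation}
\frac{d}{dt}\ln\pi_\Lambda(t)=\beta\sum_{i\in B,\,j\in\Lambda\setminus B}J_{ij}\bigl[\langle\sigma_i\sigma_j\rangle^B_t-\langle\sigma_i\sigma_j\rangle_t\bigr],
\end{equation}
where the superscript indicates conditioning on this event. The right-hand side is bounded in modulus by $2\beta S(l)$. For each $t>0$ both terms are given by Eq.~(\ref{cross}), and dominated convergence yields
\begin{equation}
\ln\pi_\Lambda(1)=\ln\pi_\Lambda(0)+\beta m(1-m)\,[S(l)-I(B,\Lambda^c)]+o(l^\gamma),
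\end{equation}
uniformly in $\Lambda$. The number $\pi_\Lambda(0)$ does not depend on $\Lambda$. We eliminate it by subtracting the same relation in the limit $\Lambda\uparrow\mathbb Z$, in which $\pi_\Lambda(1)\to\Pi^+(l)+\Pi^-(l)$. Since $\pi_\Lambda(1)=2\Pr_\Lambda(\sigma_B=+)$, Eq.~(\ref{bound}) gives
\begin{equation}
\ln{\Pr}_\Lambda(\sigma_B=+)=-al-bS(l)-\beta m(1-m)I(B,\Lambda^c)+o(l^\gamma),
\label{anywhere}
\end{equation}
uniformly in the chain length and in the position of $B$.

Now let $\Lambda=[1,N]$ and $B_j=[j+1,j+l]$. If the first up domain has $l$ spins, then for some $j\ge0$ the first $j$ spins are down and those of $B_j$ are up. Hence
\begin{equation}
q\,{\Pr}_\Lambda(\sigma_{B_0}=+)\le P_N(l)\le\sum_{j=0}^{N-l}(1-q)^j\,{\Pr}_\Lambda(\sigma_{B_j}=+).
\end{equation}
Because $B_0\subset[1,j]\cup B_j$, we have $I(B_j,\Lambda^c)\ge I(B_0,\Lambda^c)-S(j)$. Moreover, $\sum_j(1-q)^je^{\beta S(j)}$ converges. So $\ln P_N(l)$ is given by Eq.~(\ref{anywhere}) with $B=B_0$. Inserting $2I(B_0,\Lambda^c)=S(l)+S(N)-S(N-l)$, we find that in a Dyson chain at any temperature
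\begin{equation}
\ln P_N(l)=-al-\tfrac12\beta(1-m)\bigl[S(l)+mS(N)-mS(N-l)\bigr]+o(l^{2-\alpha})
\label{first}
\end{equation}
as $l\to\infty$, uniformly in $N\ge l$.

This formula takes the place of the finite geometric distribution of Ref.~\cite{DH}. For $m=0$ it coincides with the bulk law (\ref{main}). For $m>0$ the ends matter even when $N\gg l$: the coefficient of $S(l)$ is then $\beta(1-m)/2$ instead of $\beta(1-m)^2/2$. At $l=N$ it shows that the chain has no domain wall with probability $\exp[-aN-\beta(1-m^2)S(N)/2+o(N^\gamma)]$.

\subsection{The longest domain}

Let $l_{\max}$ be the length of the longest domain of either sign in the chain of $N$ spins. Put $l_0=a^{-1}\ln N$ and, for $\varepsilon>0$,
\[
l_\pm=\lfloor l_0-(bs_0\mp2\varepsilon)\,l_0^\gamma/a\rfloor .
\]
By (a), $\Pr_\Lambda(\sigma_B=+)\le\Pi^+(l)$. Therefore $\Pr_\Lambda(l_{\max}\ge l_+)\le2N\Pi^+(l_+)$, which tends to zero by Eq.~(\ref{bound}).

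For the lower bound, set $l=l_-$ and place at least $N/3l$ disjoint blocks of $l$ sites in the middle half of the chain. Call a block uniform if its spins are equal. Let $u_j$ be the conditional probability that block $j$ is uniform, given the spins outside it. Then
\begin{align}
\Bigl\langle\mathbf 1\{\text{no block is uniform}\}\sum_ju_j\Bigr\rangle
&\le\sum_j\bigl\langle u_j\mathbf 1\{\text{no block other than $j$ is uniform}\}\bigr\rangle\nonumber\\
&={\Pr}_\Lambda(\text{exactly one block is uniform})\le1 .
\label{one}
\end{align}
With $\psi$ referring to block $j$, we have $u_j=e^{-\psi(\sigma)}+e^{-\psi(-\sigma)}$. Convexity and Eq.~(\ref{upper}) give $\psi(\mathbf m)\le\mu^+(\psi)\le al+bs_0l^\gamma+o(l^\gamma)$. By Eqs.~(\ref{lip}) and (\ref{fields}), the inequality $u_j\ge\exp[-al-(bs_0+\varepsilon)l^\gamma]$ holds with probability tending to 1, uniformly in $j$. By Markov's inequality it holds for at least half of the blocks with probability tending to 1. In that case $\sum_ju_j\ge e^{\varepsilon l_0^\gamma}/6l$, which diverges. Equation (\ref{one}) then shows that $\Pr_\Lambda(l_{\max}<l_-)\to0$.

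Since $\varepsilon$ is arbitrary, in a Dyson chain at any temperature
\begin{equation}
l_{\max}=\frac{\ln N}{a}-\left[\frac{\beta J_0(1-m)^2}{a(\alpha-1)(2-\alpha)}+o(1)\right]\left(\frac{\ln N}{a}\right)^{2-\alpha},
\label{longest}
\end{equation}
where $o(1)$ tends to zero in probability as $N\to\infty$.

\section{DISTRIBUTION OF MINORITY DOMAINS}

Let $m>0$. By symmetry $\Pi^-(l)=\mu^+(\sigma_B=-)$, and we have to evaluate the ratio $R=\Pi^-(l)/\Pi^+(l)\le1$.

\subsection{Lower bound}

Let $D$ be the interval $B$ enlarged by $\lfloor yl\rfloor$ sites on each side, where $y\ge0$. Reversing the spins in $D$ maps the event $\sigma_B=+$ onto the event $\sigma_B=-$. Hence
\begin{equation}
R=\nu\Bigl(\exp\Bigl[-2\beta\sum_{i\in D,\,j\notin D}J_{ij}\sigma_i\sigma_j\Bigr]\Bigr).
\end{equation}
We apply Jensen's inequality and Eq.~(\ref{pair}). The pairs not covered by that equation have total coupling at most $Cd$, so letting first $l$ and then $d$ tend to infinity we get
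\[
\ln R\ge-2\beta\bigl[mI(B,D^c)+m^2I(D\setminus B,D^c)\bigr]-o(l^\gamma).
\]
Here $I(D,D^c)=S(|D|)$ and $I(B,D^c)=S(l+\lfloor yl\rfloor)-S(\lfloor yl\rfloor)$. The bracket therefore equals $ms_0\Phi(y)l^\gamma+o(l^\gamma)$, where
\begin{equation}
\Phi(y)=m(1+2y)^\gamma+(1-m)\bigl[(1+y)^\gamma-y^\gamma\bigr].
\label{Phi}
\end{equation}
With $\Phi_*=\min_{y\ge0}\Phi(y)$, this proves $\ln R\ge-2\beta ms_0\Phi_*l^\gamma-o(l^\gamma)$.

\subsection{Upper bound}

Let $\mu^B$ be $\mu^+$ conditioned on equality of the spins in $B$, so that $\mu^B(\sigma_B=-)=R/(1+R)\ge R/2$. We use the notation of Sec.~IV\,B with $w_B=1$. For $0<\delta<1$ define $\mathcal K_\delta(x)=J_0\max(|x|,\delta)^{-\alpha}$ and
\begin{equation}
F_{\delta,L}(v)=2m\iint_{[-L,L+1]^2}\mathcal K_\delta(x-x')\,w(x)\,v(x)\,[1-v(x')]\,dx\,dx'.
\end{equation}
Let $F^*_{\delta,L}$ be the infimum of this functional over the functions on $[-L,L+1]$ such that
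\begin{equation}
0\le v\le1,\qquad v=1\ \text{on }[0,1],\qquad \int v\,dx\le L+\tfrac12 .
\label{class}
\end{equation}
In Appendix~B we prove that
\begin{equation}
\liminf_{\delta\to0}\ \liminf_{L\to\infty}F^*_{\delta,L}\ge2ms_0\Phi_* .
\label{var}
\end{equation}

Fix $\theta>0$. By Eq.~(\ref{lip}), the exterior spins have under $\mu^B$ a density of at most $e^{4\beta S(l)}$ with respect to $\mu^+$. Applying Eq.~(\ref{plus}) to the two halves of $W\setminus B$ gives
\begin{equation}
\mu^B(x_{W\setminus B}\le m/2)\le2\exp[4\beta S(l)-c(Ll)^\gamma],
\label{far}
\end{equation}
with $c$ independent of $L$. We choose $\delta$ and then $L$ so that $(1-\delta)F^*_{\delta,L}\ge2ms_0\Phi_*-\theta$, and so that the bound (\ref{far}) is below $\exp(-2\beta ms_0\Phi_*l^\gamma)$ for large $l$.

Put $K_{ij}=(1-\delta)J_0\max(|i-j|,\delta l)^{-\alpha}$ for distinct $i,j\in W$, and $K_{ij}=0$ otherwise. By condition (\ref{dyson}), $K_{ij}\le J_{ij}$ for large $l$. If $k$ is so large that $J_0\delta^{-\alpha}\le\kappa(k/3)^\alpha$, the chain with couplings $J-K$ is admissible for every cell outside $B$, and $J-K\ge J/2$ between adjacent cells. Let $X=\sum_{i<j}K_{ij}\sigma_i\sigma_j$ and $X_0=\sum_{i<j}K_{ij}w_iw_j$. Equations (\ref{cells}) and (\ref{coarse}), applied to the weakened state $\mu^B$, give $\langle X\rangle_K\ge X_0-\theta l^\gamma$ for large $k$ and $l$.

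Consider now a configuration with
\begin{equation}
\sigma_B=-,\qquad x_{W\setminus B}>m/2,\qquad |x_Q|\le m+\varepsilon\ \text{ for all cells outside }B.
\label{event}
\end{equation}
Set $v=1$ on $B$. On every other cell set $v=(1-\tilde x_Q/m)/2$, where $\tilde x_Q$ is the point of $[-m,m]$ nearest to $x_Q$. For $\varepsilon\le m/6$ the mean of $v$ over $W\setminus B$ is at most $1/3$. Thus $\int v\,dx\le1+2L/3\le L+1/2$, and $v$ satisfies the conditions (\ref{class}).

The cell magnetizations differ from $w(1-2v)$ by at most $\varepsilon$. We use Eq.~(\ref{coarse}), the identity
\[
1-(1-2v)(1-2v')=2v(1-v')+2v'(1-v),
\]
and the fact that $w=m$ wherever $v<1$. For small $\varepsilon$ and large $k$ and $l$ they give
\[
X_0-X\ge[(1-\delta)F_{\delta,L}(v)-\theta]\,l^\gamma .
\]
So the event (\ref{event}) implies $X\le\langle X\rangle_K-(2ms_0\Phi_*-3\theta)l^\gamma$. By Eq.~(\ref{weak}), its $\mu^B$ probability is at most $\exp[-\beta(2ms_0\Phi_*-3\theta)l^\gamma]$.

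If $\sigma_B=-$ but the event (\ref{event}) fails, then either the event in Eq.~(\ref{far}) occurs, or some cell outside $B$ has $|x_Q|>m+\varepsilon$. The latter has probability at most $e^{-cl}$ by Eq.~(\ref{above}). Since $\theta$ is arbitrary, the upper bound on $\ln R$ matches the lower one. With Eqs.~(\ref{reduce}) and (\ref{bound}) we conclude that, in a Dyson chain and whenever $m>0$,
\begin{equation}
\ln P^-(l)=-al-\beta\Bigl[\tfrac12(1-m)^2+2m\min_{y\ge0}\Phi(y)\Bigr]S(l)+o(l^{2-\alpha}).
\label{minority}
\end{equation}

Majority and minority domains thus have the same exponential rate $a$ and differ at the next order. For small $y$ we have $\Phi(y)=1-(1-m)y^\gamma+O(y)$, so the minimum is attained at a positive $y$, and $m<\Phi_*<1$. Reversing the domain alone is therefore never optimal. It is cheaper to reverse with it two layers whose thickness is proportional to $l$. Equation (\ref{minority}) gives the exact cost, throughout the ordered phase, associated with the wetting effect found at low temperatures in Ref.~\cite{BEEL}.

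\section{CONCLUSIONS}

We have extended the domain length statistics of the nearest-neighbor chain to ferromagnetic chains with summable couplings of any range. At every temperature, the leading correction to the geometric law is $-\frac12\beta(1-m)^2S(l)$ in the exponent, with the explicit error bound (\ref{bound}). For Dyson chains we have also found the second-order terms for the first up domain of a finite chain, for the longest domain, and for minority domains. Apart from the couplings and the temperature, they involve only the free energy and the spontaneous magnetization.

Unlike the nearest-neighbor formulas, these laws are asymptotic, and $f$ and $m$ are not known in closed form. We have not treated the fluctuations of the number of domains. The case $\alpha=2$ is covered by Sec.~III but not by Secs.~V and VI, where we use that the coupling between adjacent blocks grows as a power of their length.

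\appendix

\section{ORDER IN AN ISOLATED BLOCK}

We prove Eq.~(\ref{order}) by passing from small blocks to large ones, in the spirit of Dyson's hierarchical argument \cite{D}. A related finite-volume estimate in the random-cluster representation is given in Ref.~\cite{BJO}.

The couplings of $\langle\cdot\rangle_*$ are at least $2\kappa|i-j|^{-\alpha}$. Let a subinterval of $Q$ with $n'$ sites be split into $U$ and $V$. Integrating Eq.~(\ref{sign}) with $j_0=2\kappa n'^{-\alpha}$ shows that the negative part $(M_UM_V)_-$ has mean at most $1/\beta j_0$. Since $|M_U|+|M_V|-|M_U+M_V|\le2\sqrt{(M_UM_V)_-}$, we get
\begin{equation}
\langle|M_{U\cup V}|\rangle_*\ge\langle|M_U|\rangle_*+\langle|M_V|\rangle_*-Cn'^{\alpha/2}.
\label{merge}
\end{equation}
Fix an integer $n_0$, and bisect $Q$ as evenly as possible $p$ times, where $n_0\le n/2^p<2n_0$. After $i$ steps there are $2^i$ pieces of at most $2n/2^i$ sites. Summing Eq.~(\ref{merge}) over all bisections gives
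\begin{equation}
\langle|M_Q|\rangle_*\ge\sum_U\langle|M_U|\rangle_*-Cn\sum_{i=0}^{p-1}(n/2^i)^{-\gamma/2}
\ge\sum_U\langle|M_U|\rangle_*-Cn\,n_0^{-\gamma/2}.
\end{equation}
Here $U$ runs over the final pieces, which have between $n_0$ and $2n_0$ sites, and $C$ does not depend on $n_0$.

Let $U$ be at distance at least $\sqrt n$ from the ends of $Q$. By (a), each correlation function in $U$ is at most its value in $\mu^0$. It is at least its value in a fixed isolated window around $U$, whose couplings tend to $J$ as $n\to\infty$. The window can be arbitrarily large, so the law of the spins in $U$ converges to that under $\mu^0$, uniformly over these pieces. By (b),
\[
\mu^0(|M_U|)=\mu^+(|M_U|)\ge m|U| .
\]
The other pieces contain $o(n)$ sites. Hence $\liminf\langle|x_Q|\rangle_*\ge m-Cn_0^{-\gamma/2}$. Letting $n_0\to\infty$ and using $\langle x_Q^2\rangle_*\ge\langle|x_Q|\rangle_*^2$ proves Eq.~(\ref{order}).

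\section{DERIVATION OF EQUATION~(\ref{var})}

Let $v$ satisfy the conditions (\ref{class}), and put $V=\int v\,dx\ge1$. The interval $[-L,L+1]$ has length at least $2V$. For each of its points $x$, the part of it within distance $2V$ of $x$ thus has length at least $2V$, and the integral of $1-v$ over this part is at least $V$. Therefore
\begin{equation}
F_{\delta,L}(v)\ge2m^2J_0(2V)^{-\alpha}V^2=cV^\gamma .
\label{volume}
\end{equation}

Fix $\delta$, and take almost minimizing functions $v_L$ along a sequence that realizes $\liminf_LF^*_{\delta,L}$. The trial function $\mathbf 1_{[0,1]}$ gives $F^*_{\delta,L}\le2ms_0$, so the integrals of the $v_L$ are bounded by Eq.~(\ref{volume}). Extend the $v_L$ by zero. A subsequence converges weak-$*$ in $L^\infty(\mathbb R)$ to an integrable $v$ with $0\le v\le1$ and $v=1$ on $[0,1]$. The kernel is continuous, so the double integral over any fixed square converges. The integrand is nonnegative, and hence $\liminf_LF^*_{\delta,L}\ge F_{\delta,\infty}(v)$.

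Write $(u,u')=\iint\mathcal K_\delta(x-x')u(x)u'(x')\,dx\,dx'$ and again $V=\int v\,dx$. Since $wv=mv+(1-m)\mathbf 1_{[0,1]}$,
\begin{equation}
\frac{F_{\delta,\infty}(v)}{2m}=(mV+1-m)\int\mathcal K_\delta\,dx-m\,(v,v)-(1-m)\,(\mathbf 1_{[0,1]},v).
\label{split}
\end{equation}
Let $\chi_y$ be the indicator of $[-y,1+y]$, where $1+2y=V$. We use two standard results \cite{LL}. By Riesz's inequality, $(v,v)\le(v^*,v^*)$, where $v^*$ is the symmetric decreasing rearrangement of $v$ about $1/2$. By the bathtub principle, among functions with values in $[0,1]$ and integral $V$, the function $\chi_y$ has the largest integral against any function that is symmetric decreasing about $1/2$. Convolution with $\mathcal K_\delta$ preserves this class of functions. Consequently,
\[
(v,v)\le(v^*,v^*)\le(v^*,\chi_y)\le(\chi_y,\chi_y),\qquad(\mathbf 1_{[0,1]},v)\le(\mathbf 1_{[0,1]},\chi_y),
\]
and Eq.~(\ref{split}) gives $F_{\delta,\infty}(v)\ge F_{\delta,\infty}(\chi_y)$.

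As $\delta\downarrow0$, the continuous functions $y\mapsto F_{\delta,\infty}(\chi_y)$ increase to $2ms_0\Phi(y)$, as direct integration shows. By the estimate (\ref{volume}), their minima lie in a compact range of $y$ that does not depend on $\delta$. On this range the convergence is uniform by Dini's theorem, and Eq.~(\ref{var}) follows.

\end{document}
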